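\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cro}{\operatorname{cr}}

\title{A short, self-contained proof of the continuous decay\\ of crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\v Cern\'y, Kyn\v cl and T\'oth proved that from every large graph with $n$ vertices and $m\ge n^{1+\varepsilon}$ edges one can delete $\varepsilon\gamma m/1224$ edges while losing at most a $\gamma$-fraction of the crossing number. We give a short proof that starts from Euler's formula and quotes no other theorem. It also replaces $1224$ by $32$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. The crossing number $\cro(G)$ is the least number of crossings in a drawing of $G$ in the plane.

\paragraph{Known results.}
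Richter and Thomassen \cite{RT} showed that every graph with an edge has an edge $e$ with $\cro(G-e)\ge\frac25\cro(G)-O(1)$. The factor $\frac25$ was recently raised to $\frac23$ \cite{CGHMW}. Fox and Cs.~T\'oth \cite{FT} showed that from a large graph with $n$ vertices and $m\ge n^{1+\varepsilon}$ edges one can delete $\varepsilon m/24$ edges and keep a $(\frac1{28}-o(1))$-fraction of the crossing number. \v Cern\'y, Kyn\v cl and G.~T\'oth \cite{CKT} then proved the following theorem, with $1224$ in place of $32$.

\begin{theorem}
For all $\varepsilon,\gamma\in(0,1)$ there is an $n_0$ such that every graph $G$ with $n\ge n_0$ vertices and $m\ge n^{1+\varepsilon}$ edges has a set $M$ of edges with
\[
|M|\ge\frac{\varepsilon\gamma}{32}\,m
\qquad\text{and}\qquad
\cro(G-M)\ge(1-\gamma)\cro(G).
\]
\end{theorem}

As in \cite{CKT}, only $\varepsilon,\gamma<1$ are relevant: no graph qualifies if $\varepsilon\ge1$, and the crossing bound is vacuous if $\gamma\ge1$. Balogh, Lea\~nos and Salazar \cite{BLS} later obtained a related result for sparse graphs, in which about half of the crossing number is kept.

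The only earlier proof that I know is the one in \cite{CKT}. It quotes two results. One is the girth bound of Alon, Hoory and Linial \cite{AHL}. The other is a lemma of \cite{FT}, which bounds $\sum d(v)^2$ over the vertices of low degree by $65\cro(G)$. The proof then packs \emph{earrings}, each consisting of an edge and $p$ short edge-disjoint paths between its ends. This takes two successive extremal selections and an augmentation argument. Finally, each deleted edge is redrawn along an independently chosen random path. The expected number of crossings near the vertices has to be shown to be $O(1/p)\sum d(v)^2$, in order to beat the constant $65$.

\paragraph{What is new.}
We keep the plan of \cite{FT,CKT}, which is to redraw deleted edges along paths through vertices of low degree. We simplify each of its steps.
\begin{enumerate}
\item \emph{Crossings near vertices are negligible.} One sampling argument bounds the sum of the squares of the low degrees by $O(n/m)\cro(G)=o(\cro(G))$. So the lemma of \cite{FT} is not needed, and near a vertex we may let every curve cross every other.
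\item \emph{One greedy pass over the edges finds all the paths.} There are no extremal selections and no augmentation. A pigeonhole count takes the place of \cite{AHL}.
\item \emph{The redrawing is deterministic.} The paths come in $p$ colours, and we double the edges of the cheapest colour.
\end{enumerate}
The better constant, and an extension to graphs with linearly many edges (Section~3), are by-products.

The tools themselves are classical. Lemma~\ref{low} adapts the sampling proof of the crossing lemma due to Chazelle, Sharir and Welzl (see \cite{AZ}), with two sampling rates as in the bipartite crossing lemma of Pach, Solymosi and Tardos \cite{PST}. Lemma~\ref{paths} adapts the greedy spanner rule of Alth\"ofer et al.\ \cite{ADDJS}. The idea of using several edge-disjoint spanners appears in \cite{CLPR}. Lemma~\ref{draw} is an instance of Leighton's embedding method \cite{L}.

\section{The proof}

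Throughout, $G=(V,E)$ has $n$ vertices and $m$ edges, and $d(v)$ is the degree of $v$ in $G$. We use two textbook facts. First, adjacent edges do not cross in an optimal drawing. Second, a graph on $N$ vertices drawn with $c$ crossings has at most $3N+c$ edges (delete one edge at each crossing and apply Euler's formula).

\begin{lemma}\label{low}
If $m\ge16n$, then some set $U\subseteq V$ spans at least $m/2-n$ edges and satisfies
\[
\sum_{v\in U}d(v)^2\le 2^{13}\,\frac nm\,\cro(G).
\]
\end{lemma}

\begin{proof}
Take vertices in order of non-increasing degree until they meet at least $m/2$ edges. Call this set $B$, and put $b=|B|$ and $U=V\setminus B$. Then $B$ meets at most $m/2+n$ edges, so $U$ spans at least $m/2-n$. Every vertex of $U$ has degree at most $2m/b$, so $\sum_{v\in U}d(v)^2\le4m^2/b$. It therefore suffices to prove $\cro(G)\ge m^3/(2^{11}nb)$.

In an optimal drawing of $G$, direct each edge meeting $B$ so that its tail is in $B$. Put each vertex of $B$ into a set $X$ with probability $x=16n/m$, and each vertex of $V$ into a set $Y$ with probability $y=16b/m$, all independently. Keep only the vertices in $X\cup Y$ and the directed edges with tail in $X$ and head in $Y$. A directed edge survives with probability $xy$. A crossing involves four distinct vertices, so it survives with probability at most $x^2y^2$. Taking expectations in the second fact gives
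\[
xy\cdot\frac m2\le 3(xb+yn)+x^2y^2\cro(G).
\]
The left side is $128nb/m$, and $3(xb+yn)=96nb/m$. Hence
$\cro(G)\ge 32nb/(mx^2y^2)=m^3/(2^{11}nb)$.
\end{proof}

Call a set $M$ of edges of a graph $H$ \emph{$p$-replaceable in $H$} if some edges of $H-M$ can be coloured with colours $1,\dots,p$ as follows: each colour class is an edge-disjoint union of paths, one joining the ends of each edge of $M$.

\begin{lemma}\label{paths}
Let $p,r$ be positive integers and let $k=\lceil n^{1/r}\rceil$. Every graph $H$ with at most $n$ vertices and with $h$ edges has a $p$-replaceable set $M$ with $|M|\ge(h-pkn)/(2pr)$.
\end{lemma}

\begin{proof}
Call a path \emph{short} if it has fewer than $2r$ edges. Start with $M=\emptyset$ and $p$ empty boxes, and treat the edges $uv$ of $H$ one at a time.
\begin{itemize}
\item If some box contains no short $u$--$v$ path, put $uv$ into one such box.
\item Otherwise put $uv$ into $M$. For each $i$, remove one short $u$--$v$ path from box $i$ and give its edges colour $i$.
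\end{itemize}
The final set $M$ is $p$-replaceable by construction. Each of its edges accounts for at most $1+p(2r-1)\le2pr$ of the edges that end up outside the boxes. So it suffices to show that each box ends up with at most $kn$ edges.

By the first rule, a box never contains a cycle of length at most $2r$. If it had more than $kn$ edges, repeatedly deleting vertices of degree at most $k$ would leave a nonempty graph of minimum degree greater than $k$. From any vertex of that graph there are more than $k^r\ge n$ non-backtracking walks of length $r$. Two of them end at the same vertex. Their union contains a cycle of length at most $2r$, a contradiction.
\end{proof}

\begin{lemma}\label{draw}
If $U\subseteq V$ and $M$ is $p$-replaceable in $G[U]$, then
\[
\cro(G)\le\Bigl(1+\frac3p\Bigr)\cro(G-M)+2\sum_{v\in U}d(v)^2 .
\]
\end{lemma}

\begin{proof}
Take an optimal drawing of $G-M$ and a tiny disc around each vertex of $U$. To \emph{double} a colour, draw a parallel copy close to each edge of that colour, running from the boundary of one disc to the boundary of another. At an old crossing this creates $0$, $1$ or $3$ new crossings, according as $0$, $1$ or $2$ of the two crossing edges have that colour. Summed over all colours, this is at most $3$ per old crossing. So we can double one colour at a cost of at most $\frac3p\cro(G-M)$ new crossings.

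Now draw each edge of $M$ along the copies of the edges of its path in that colour. Inside the disc around $v$, make all connections by straight segments in general position. That is, join the old edges to $v$, join the copy to $v$ where a path ends at $v$, and join the two copies to each other where a path passes through $v$. At most $2d(v)$ curves reach the disc, so it contains at most $2d(v)$ segments and at most $\binom{2d(v)}2\le2d(v)^2$ crossings. Finally, cut out any loops formed by an edge crossing itself, which adds no crossings. The result is a drawing of $G$ within the stated bound.
\end{proof}

\begin{proof}[Proof of the Theorem]
For large $n$ we have $m\ge16n$. Take $U$ from Lemma~\ref{low}, and take $M$ from Lemma~\ref{paths} applied to $G[U]$. By Lemma~\ref{draw}, and since $\cro(G-M)\le\cro(G)$,
\begin{equation}\label{main}
|M|\ge\frac{m/2-n-pn\lceil n^{1/r}\rceil}{2pr},
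\qquad
\cro(G-M)\ge\Bigl(1-\frac3p-2^{14}\,\frac nm\Bigr)\cro(G).
\end{equation}
Choose $p=\lfloor3/\gamma\rfloor+1<4/\gamma$ and $r=\lfloor1/\varepsilon\rfloor+1<2/\varepsilon$. Since $1/r<\varepsilon$ and $m\ge n^{1+\varepsilon}$, the two bounds are $(1-o(1))\,m/(4pr)$ and $(1-3/p-o(1))\cro(G)$ as $n\to\infty$, uniformly in $G$. The strict inequalities $4pr<32/(\varepsilon\gamma)$ and $3/p<\gamma$ finish the proof.
\end{proof}

\section{Two remarks}

\paragraph{Sparser graphs.}
The proof of \eqref{main} works for all positive integers $p,r$ whenever $m\ge16n$. Let $\gamma\in(0,1)$ and suppose only that $m\ge2^{16}n/\gamma$. Take $p=\lceil4/\gamma\rceil\le5/\gamma$ and $r=\lceil\log_2n\rceil$. Then $\lceil n^{1/r}\rceil\le2$ and $n+2pn\le m/4$, so \eqref{main} gives
\[
|M|\ge\frac{\gamma m}{40\lceil\log_2n\rceil}
\qquad\text{and}\qquad
\cro(G-M)\ge(1-\gamma)\cro(G).
\]
By comparison, the lemma of \cite{FT} used in \cite{CKT} assumes $m=\Omega(n\log^2n)$.

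\paragraph{The dependence on $\gamma$.}
The linear dependence on $\gamma$ is best possible. Let $M$ be any $\delta$-fraction of the edges of $K_n$, where $n\ge5$, and label the vertices of an optimal drawing at random. Deleting $M$ destroys each crossing with probability at least $\delta$, so $\cro(K_n-M)\le(1-\delta)\cro(K_n)$.

\end{document}
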